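\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\tmu}{\tilde\mu}

\title{\textbf{\large Unique reconstruction of susceptibility and remanence\\ from a single magnetic potential}}
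\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The magnetization of a rock has a remanent part and an induced part, and in the usual linearized model exterior data cannot tell them apart. We study the full magnetostatic model, where the induced part also responds to the field of the sample itself. The sample consists of finitely many uniform vertical prisms with piecewise smooth walls, whose number, heights, cross sections and material constants are all unknown. We prove that a single nonzero exterior anomaly, recorded in a uniform field or with no applied field at all, determines the susceptibility everywhere. It also determines the remanence up to horizontal divergence-free fields, and this ambiguity is genuine. Examples show that neither the prismatic structure nor a restriction on the ambient field can be dropped. In the second part of the paper we consider samples made of boxes. For these the ambiguity disappears, and on a given lattice finitely many sensors recover both quantities with Lipschitz stability.
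\end{abstract}

\section{Introduction}

A magnetic survey records the field outside a body and asks what the body is made of. Without further information this question has no unique answer, because many magnetizations produce no exterior field \cite{blakely}. Much of the theory is therefore a search for classes of models that are realistic, yet small enough for the data to single out one member.

Uniqueness results exist for locally supported induced magnetizations on a sphere \cite{gerhards}, for sparse magnetizations modeled by measures \cite{bvhns,bhv}, and for the potentials of separated grains \cite{fabian}. Our starting point is the work of Baratchart, Gerhards, Kegeles and Menzel \cite{bgkm}. They proved that a magnetization which is constant on finitely many unknown axis-parallel boxes is determined by its potential. They also exhibited an invisible magnetization on four triangular prisms, and showed that for general $L^2$-magnetizations not even the depth of the sources can be recovered.

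In these results the data depend linearly on the unknown. The quantities that characterize a rock, however, are its susceptibility $\mu-1$ and its remanence $\br$. They produce the magnetization $(\mu-1)\mathbf H+\br$, where the field $\mathbf H$ itself depends on $\mu$ and $\br$. Separating the two contributions is a classical difficulty in geophysics \cite{clark}. If $\mathbf H$ is replaced by the uniform ambient field $\bh$, as is customary, then only the combination $(\mu-1)\bh+\br$ enters the data and separation is impossible. The exact model, which includes self-demagnetization, is used in numerical inversions \cite{lelievre}, but we know of no uniqueness theorem for it with both quantities unknown.

For $\br=0$ the exact model is the inverse conductivity problem with one measurement. Here uniqueness has been obtained, under various conditions on the geometry or the input, for convex polyhedra \cite{fi,bfs}, for certain cylinders and unions of discs \cite{ip}, for balls \cite{ks}, and for concentric layers \cite{kdz}. Liu and Tsou \cite{lt} treat nested convex polygons, assuming that the gradient of the potential does not vanish at the vertices, and stability for a convex polyhedron is studied in \cite{tsou}. Finite-dimensional families of coefficients can be identified from finitely many suitable or random measurements \cite{as,harrach,apss}. Very recent preprints consider one boundary measurement for piecewise polynomial conductivities \cite{pp} and one random measurement \cite{random}. The magnetic problem has two features of its own. The input is supplied by the Earth and cannot be chosen, and the body contains an unknown source.

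In this paper we solve the problem for bodies built from finitely many uniform vertical prisms, a standard model in potential field interpretation \cite{plouff}. The prisms may touch or be stacked. Their cross sections need not be convex, connected or polygonal. We assume nothing about the sign or size of the contrasts, or about the zeros of the field.

Section \ref{sec:prism} contains the main result, Theorem \ref{thm:main}. Unless the exterior field is exactly uniform, it determines the susceptibility, and it determines the remanence up to a horizontal divergence-free field. Thus the triangular example of \cite{bgkm} displays the only kind of ambiguity that can occur. The theorem needs no applied field: the stray field of the remanence already reveals the susceptibility of the whole sample (Corollary \ref{cor:passive}). It also shows that one uniform field, or one current injection at the surface of a half-space, determines a conductivity in this class (Corollaries \ref{cor:induced} and \ref{cor:dc}). Example \ref{ex:polygon} shows that the theorem fails for general polygonal cells. Example \ref{ex:cube} shows that it fails for general inputs, even for a coated cube.

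The proof considers the highest layer in which two permeabilities differ. A reflection across the top of this layer ties the two solutions together by an algebraic identity. Reflection across flat faces is a classical device in this subject, see \cite{fi,ip}. We then continue the solution to imaginary heights, where it becomes a wave in the horizontal plane. The identity implies that no energy leaves the bounded set on which the permeabilities differ. Since waves in the plane disperse, the trapped energy must be zero.

In Section \ref{sec:box} we specialize to boxes, for which susceptibility and remanence are both determined exactly (Theorem \ref{thm:box}). This contains the uniqueness theorem of \cite{bgkm} as the case of zero susceptibility. On a given lattice with $L$ unknowns, almost every choice of $2L+1$ sensors gives a Lipschitz stable reconstruction (Proposition \ref{prop:stab}). Section \ref{sec:aux} fixes the notation and collects the tools.

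\section{Notation and auxiliary results}\label{sec:aux}

Throughout, $d\ge2$ and $n=d-1$. We write points of $\R^d$ as $x=(y,t)$ with $y\in\R^n$, and call $t$ the height. Vector fields are set in bold face, and $p_d$ is the vertical component of $\bp$. Functions that agree almost everywhere are identified.

\paragraph{Prisms.}
A \emph{prism} is a set $\omega\times I$, where $I$ is a bounded open interval and $\omega\subset\R^n$ is a bounded open set whose boundary has Lebesgue measure zero. A scalar or vector valued function is \emph{prism-simple} if it is a finite linear combination of characteristic functions of prisms. It is \emph{box-simple} if the prisms can be taken to be axis-parallel boxes. Both classes are vector spaces. Given finitely many prism-simple functions, we can cut $\R^d$ by finitely many horizontal planes into open \emph{layers}, in each of which the functions depend on $y$ only. As functions of $y$, they take finitely many values and are locally constant outside a closed null set.

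A \emph{permeability} is a positive function $\mu$ such that $\mu-1$ is prism-simple. We say that $\mu$ has \emph{regular walls} if for each layer there is a compact set $\Sigma\subset\R^n$ of finite $(n-2)$-dimensional Hausdorff measure ($\Sigma=\emptyset$ if $n=1$) with the following property. Every point of $\R^n\setminus\Sigma$ has a connected neighborhood on which $\mu$ is constant, or which is divided by a $C^2$ hypersurface into two connected sides with $\mu$ constant on each. For $d=3$, this means that the cross sections are bounded by $C^2$ curves away from finitely many corners and junctions. Polyhedral cross sections give regular walls in every dimension.

\paragraph{Media and their potentials.}
We fix a compact set $K\subset\R^d$ with connected complement, which contains the sample, and a finite set $Z\subset\R^d\setminus K$. The \emph{ambient potential} is
\[
u_0(x)=\bh\cdot x+\psi(x),
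\]
where $\bh\in\R^d$, and $\psi$ is harmonic in $\R^d\setminus Z$ and tends to zero at infinity. So we allow a uniform field together with finitely many point sources or dipoles. Either part may vanish.

A \emph{medium} is a pair $(\mu,\br)$ consisting of a permeability and a prism-simple vector field, such that $\mu-1$ and $\br$ vanish outside $K$. Its \emph{anomaly} $\varphi$ is the solution of
\begin{equation}\label{eq:fwd}
\dv\big(\mu\nabla\varphi+(\mu-1)\nabla u_0+\br\big)=0\ \text{ in }\R^d,\qquad \nabla\varphi\in L^2,\qquad \varphi(x)\to0\ \text{ as }|x|\to\infty.
\end{equation}
It exists and is unique by the Lax--Milgram lemma. The \emph{total potential} $u=u_0+\varphi$ satisfies
\begin{equation}\label{eq:total}
\dv(\mu\nabla u+\br)=0\quad\text{in }\R^d\setminus Z.
\end{equation}
These are the equations of magnetostatics for $\mathbf H=\nabla u$ and $\mathbf B=\mu\mathbf H+\br$. If $N$ denotes the fundamental solution of $-\Delta$, then
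\begin{equation}\label{eq:P}
\varphi(x)=P(\bm)(x):=\int_K\nabla N(x-x')\cdot\bm(x')\,dx',\qquad \bm=(\mu-1)\nabla u+\br .
\end{equation}
Hence $\varphi$ is the magnetic potential, in the sense of \cite{bgkm}, of the \emph{total magnetization} $\bm$. Note that $\nabla(u-\bh\cdot x)$ is square integrable outside any neighborhood of $Z$.

\paragraph{Solutions in a layer.}
Let $\mu=\mu(y)$ be the restriction of a permeability to a layer $\R^n\times I$. The form $\int\mu\nabla a\cdot\nabla\bar b\,dy$ on $H^1(\R^n)$ defines a nonnegative self-adjoint operator
\[
A=-\mu^{-1}\dv_y\mu\nabla_y\quad\text{on }L^2(\R^n,\mu\,dy).
\]
We put $\Lambda=A^{1/2}$, so that $\dom\Lambda=H^1(\R^n)$, and we give $\dom A$ its graph norm.

\begin{lem}\label{lem:layer}
Let $v\in H^1_\loc$ and $\bg\in L^2_\loc$ satisfy $\dv(\mu\nabla v+\bg)=0$ in $\R^n\times I$. Assume that $\nabla v$ and $\partial_t^k\bg$, for all $k\ge1$, are square integrable on $\R^n\times I'$ whenever $I'\Subset I$. Then $t\mapsto\partial_tv(\cdot,t)$ belongs to $C^\infty(I;H^1(\R^n))$. If $\bg$ is independent of $t$ and $[t_1,t_2]\subset I$, then there are $f_1,f_2\in L^2(\R^n)$ such that
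\begin{equation}\label{eq:rep}
\partial_t^2v(\cdot,t)=e^{-(t-t_1)\Lambda}f_1+e^{-(t_2-t)\Lambda}f_2\qquad(t_1<t<t_2).
\end{equation}
\end{lem}

\begin{proof}
The difference quotients $v_\varepsilon$ of $v$ in $t$ belong to $H^1(\R^n\times I')$ and are uniformly bounded in $L^2(\R^n\times I')$. They solve the same equation, with $\bg$ replaced by its difference quotient. Testing with $\eta(t)^2v_\varepsilon$, where $\eta\in C_0^\infty(I)$, bounds their gradients. So $\partial_tv\in H^1(\R^n\times I')$ for every $I'\Subset I$. By iteration the same holds for all $\partial_t^kv$ with $k\ge1$, which gives the first assertion.

If $\bg$ is independent of $t$, then $V=\partial_tv$ takes values in $\dom A$ and satisfies $V''=AV$. The functions $X_\pm=V'\pm\Lambda V$ therefore satisfy $X_\pm'=\pm\Lambda X_\pm$. It follows that $X_-(t)=e^{-(t-t_1)\Lambda}X_-(t_1)$ and $X_+(t)=e^{-(t_2-t)\Lambda}X_+(t_2)$. Since $V'=(X_-+X_+)/2$, we obtain \eqref{eq:rep}.
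\end{proof}

\begin{lem}\label{lem:walls}
Suppose that $\mu$ has regular walls.
\begin{itemize}
\item[(a)] If $v\in H^1_\loc(\R^n\times I)$ solves $\dv(\mu\nabla v)=0$ and vanishes on a nonempty open set, then $v=0$.
\item[(b)] The operator $A$ has no eigenvalues.
\item[(c)] If $a\in\dom A$, then $\mu\nabla a\in BV_\loc(\R^n\setminus\Sigma)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $V$ be one of the neighborhoods in the definition of regular walls, and suppose that $v$ vanishes on a nonempty open subset of $V\times I$. If $V$ contains a wall, then $v$ vanishes on one side of it by analyticity. So, with or without a wall, $\mu\nabla v$ is a constant multiple of $\nabla v$ in $V\times I$. Hence $v$ is harmonic in $V\times I$ and vanishes there. The set $\R^n\setminus\Sigma$ is connected, because $\Sigma$ has zero $(n-1)$-dimensional measure, and (a) follows.

(b) Let $Aa=\lambda a$. If $\lambda=0$, then $\nabla a=0$ and so $a=0$. If $\lambda>0$, then $a$ is a square integrable solution of $\Delta a+\lambda a=0$ outside a ball. It vanishes there by Rellich's theorem \cite{rellich} (trivially so if $n=1$). Now apply (a) to $e^{\sqrt\lambda\,t}a(y)$.

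(c) Away from the walls, $a\in H^2_\loc$. Near a wall, flatten it and take tangential difference quotients. Together with the equation, this shows that $a$ is of class $H^2$ up to the wall on each side. Thus $\mu\nabla a$ is of class $H^1$ on each side, and so has bounded variation.
\end{proof}

\paragraph{Results from the literature.}
We use the following three facts.

\smallskip\noindent\emph{Renormalization.} Let $\Omega\subset\R^n$ be open, $\bF\in BV_\loc(\Omega;\R^n)$ with $\dv\bF\in L^1_\loc(\Omega)$, and $\vartheta\in L^\infty(\Omega)$. If $\dv(\vartheta\bF)=\vartheta\dv\bF$ in $\Omega$, then $\dv(\beta(\vartheta)\bF)=\beta(\vartheta)\dv\bF$ in $\Omega$ for every $\beta\in C^1(\R)$. This is the stationary case of Ambrosio's renormalization theorem \cite[Sec.~3]{ambrosio}, localized by multiplying $\bF$ with a cut-off function.

\smallskip\noindent\emph{Removable sets.} A compact set $\Sigma\subset\R^n$ of finite $(n-2)$-dimensional measure has zero capacity, so $C_0^\infty(\R^n\setminus\Sigma)$ is dense in $H^1(\R^n)$ \cite[Ch.~2]{hkm}.

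\smallskip\noindent\emph{Local decay.} Let $\Lambda$ be a self-adjoint operator without eigenvalues, and let $T$ be a bounded operator such that $T(\Lambda+i)^{-1}$ is compact. The RAGE theorem \cite[Thm.~XI.115]{rs} states that for every vector $f$,
\begin{equation}\label{eq:rage}
\lim_{S\to\infty}\frac1S\int_0^S\|Te^{\pm is\Lambda}f\|^2\,ds=0 .
\end{equation}

\section{Prism-simple media}\label{sec:prism}

In this section we determine which media produce the same anomaly. There are two obvious obstructions to uniqueness.

\begin{defi}
A \emph{circulation} is a prism-simple vector field $\bp$ with $p_d=0$ and $\dv\bp=0$ in $\R^d$. A medium is \emph{degenerate} if its total potential equals $\bh\cdot x$ outside $K\cup Z$.
\end{defi}

Adding a circulation to $\br$ does not change \eqref{eq:fwd}. The field in \cite[Ex.~4.1]{bgkm} is of this kind. A medium is degenerate if and only if $\psi=0$ and $\varphi=0$ outside $K$. Indeed, for a degenerate medium $\psi=-\varphi$ near $Z$, so $\psi$ extends to an entire harmonic function that tends to zero at infinity. Degeneracy can therefore be read off from the data. It occurs, for instance, if $\psi=0$ and the remanence $\br=-(\mu-1)\bh$ cancels the induced magnetization.

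\begin{rem}\label{rem:data}
Anomalies are harmonic in the connected set $\R^d\setminus K$, so they are determined there by their values on any nonempty open subset. It is also enough to know the vertical field $\partial_t\varphi$ on a nonempty open piece of a horizontal plane lying above $K$. Analyticity then gives $\partial_t\varphi$ on the whole plane, the maximum principle gives it above the plane, and the decay at infinity gives $\varphi$.
\end{rem}

Piecewise constancy alone does not lead to uniqueness, even if there is no remanence.

\begin{expl}\label{ex:polygon}
A suitably coated ball leaves a uniform field undisturbed \cite{hs}. The same can happen with polygonal cells. Let $d=2$. Put $\mu=1$, $u=x_1$ and $v=x_2$ outside the square $|x_1|+|x_2|<3$. Inside it, define them by
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\text{vertices of the cell}&\mu&u&v\\\hline
(\pm1,\pm1)&\frac25&\frac54x_1&\frac12x_2\\
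(1,\pm1),\ (3,0)&\frac47&\frac78x_1+\frac38&\frac12x_2\\
(\pm1,1),\ (0,3)&1&\frac54x_1&\frac54x_2-\frac34\\
(1,1),\ (3,0),\ (0,3)&2&\frac34x_1-\frac14x_2+\frac34&\frac12x_1+\frac32x_2-\frac32
\end{array}
\]
and by symmetry: $\mu$ is even in both variables, $u$ is odd in $x_1$ and even in $x_2$, and $v$ is even in $x_1$ and odd in $x_2$. Comparing values at the vertices shows that $u$ and $v$ are continuous. In each cell $\mu\nabla u=(\partial_2v,-\partial_1v)$. Hence $\dv(\mu\nabla u)=0$ in $\R^2$, and this body is invisible in the uniform field $\bh=(1,0)$.
\end{expl}

\subsection{Uniqueness for prism-simple media}

\begin{thm}\label{thm:main}
Let $(\mu_1,\br_1)$ and $(\mu_2,\br_2)$ be media, and let $\mu_1$ have regular walls. Suppose that their anomalies $\varphi_1$ and $\varphi_2$, for the same ambient potential, agree on a nonempty open subset of $\R^d\setminus K$. Then $\varphi_1=\varphi_2$ in all of $\R^d$, and the following holds.
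\begin{itemize}
\item[(i)] If $(\mu_1,\br_1)$ is not degenerate, then $\mu_1=\mu_2$ and $\br_1-\br_2$ is a circulation.
\item[(ii)] A medium $(\mu,\br)$ is degenerate if and only if $\psi=0$ and $(\mu-1)\bh+\br$ is a circulation. Its anomaly then vanishes in all of $\R^d$.
\end{itemize}
\end{thm}

We first prove that a wave cannot be trapped in a bounded set. Let $\mu_-(y)$ and $\mu_+(y)$ be the restrictions to two layers of a permeability with regular walls, and let $A_-$ and $A_+$ be the corresponding operators. From now on $A=A_-\oplus A_+$ and $\Lambda=A^{1/2}$ act on pairs $a=(a_-,a_+)$ of complex valued functions. For a bounded open set $D\subset\R^n$, let $\mathcal N_D$ be the set of all $a\in\dom A$ that satisfy, as distributions on $\R^n$,
\begin{align}
\nabla\big(\chi_D(a_--a_+)\big)&=\chi_D\nabla(a_--a_+),\label{eq:K1}\\
\dv(\chi_D\bF_a)&=\chi_D\dv\bF_a,\qquad\text{where }\ \bF_a=\mu_-\nabla a_-+\mu_+\nabla a_+ .\label{eq:K2}
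\end{align}
This is a closed subspace of $\dom A$. For smooth $D$, the conditions say that on $\partial D$ the two components agree and their fluxes cancel, as if two copies of $D$ were glued along their boundaries. We do not assume any regularity of $D$.

\begin{lem}\label{lem:trap}
Suppose that $U(t)=e^{-(t-t_1)\Lambda}f_1+e^{-(t_2-t)\Lambda}f_2$ belongs to $\mathcal N_D$ for all $t\in(t_1,t_2)$. Then $U'(t)=0$ on $D$ for all such $t$.
\end{lem}

\begin{proof}
Write $\langle a,b\rangle_D=\sum_\pm\int_D\mu_\pm a_\pm\bar b_\pm\,dy$, and use the same notation for pairs of gradients. Let $a,b\in\mathcal N_D$. Testing \eqref{eq:K2} with $\bar b_+\in H^1(\R^n)$ gives
\[
\int_D\bF_a\cdot\nabla\bar b_+=\int_D(\mu_-A_-a_-+\mu_+A_+a_+)\,\bar b_+ .
\]
By \eqref{eq:K1} we have $\chi_D(b_--b_+)\in H^1(\R^n)$, and the definition of $A_-$ gives
\[
\int_D\mu_-\nabla a_-\cdot\nabla(\bar b_--\bar b_+)=\int_D\mu_-(A_-a_-)(\bar b_--\bar b_+).
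\]
Adding the two identities, we obtain Green's formula without boundary terms:
\begin{equation}\label{eq:green}
\langle\nabla a,\nabla b\rangle_D=\langle Aa,b\rangle_D\qquad(a,b\in\mathcal N_D).
\end{equation}

The formula for $U$ defines a holomorphic function in the strip $t_1<\operatorname{Re}z<t_2$, with values in $\dom A$. Its image in the quotient $\dom A/\mathcal N_D$ vanishes for real $z$, hence for all $z$. So $U(z)$ and $U'(z)$ belong to $\mathcal N_D$ throughout the strip.

Fix $t\in(t_1,t_2)$ and put $\Xi(s)=U(t+is)$ for $s\in\R$. Then $\ddot\Xi=-A\Xi$. By \eqref{eq:green}, the local energy $E(s)=\|\dot\Xi(s)\|_D^2+\|\nabla\Xi(s)\|_D^2$ satisfies
\[
\dot E=2\operatorname{Re}\big(-\langle A\Xi,\dot\Xi\rangle_D+\langle\nabla\Xi,\nabla\dot\Xi\rangle_D\big)=0 .
\]
On the other hand, \eqref{eq:green} also gives
\[
E(s)\le\|\dot\Xi(s)\|_D^2+\|A\Xi(s)\|_D^2+\|\Xi(s)\|_D^2 .
\]
Each of $\dot\Xi$, $A\Xi$ and $\Xi$ has the form $e^{-is\Lambda}g_1+e^{is\Lambda}g_2$ with fixed square integrable $g_1,g_2$. The operator $\Lambda$ has no eigenvalues by Lemma \ref{lem:walls}(b). The operator $\chi_D(\Lambda+i)^{-1}$ is compact, because $D$ is bounded and $\dom\Lambda=H^1\oplus H^1$. By \eqref{eq:rage}, the mean of $E$ over $[0,S]$ tends to zero as $S\to\infty$. Since $E$ is constant, it vanishes. In particular $\dot\Xi(0)=iU'(t)$ vanishes on $D$.
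\end{proof}

The next proposition is the core of the argument. It is stated so as to cover both the difference of two anomalies and the derivative of the anomaly with respect to the medium.

\begin{prop}\label{prop:core}
Let $(\mu,\br)$ be a medium with total potential $u$. Let $\tmu$ be a permeability, and let $q$ and $\bp$ be prism-simple and vanish outside $K$. Assume either that $q=0$, or that $(\mu,\br)$ is not degenerate and $\mu$ has regular walls. If $w\in H^1(\R^d)$ vanishes outside $K$ and
\begin{equation}\label{eq:w}
\dv(\tmu\nabla w+q\nabla u+\bp)=0\quad\text{in }\R^d,
\end{equation}
then $w=0$, $q=0$, and $\bp$ is a circulation.
\end{prop}

\begin{proof}
Cut $\R^d$ into finitely many layers, such that all coefficients are independent of $t$ in each layer, no layer meets $Z$, and the two unbounded layers do not meet $K$. We show by downward induction that $w$, $q$ and $p_d$ vanish in every layer. Once this is known, \eqref{eq:w} reduces to $\dv\bp=0$.

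The claim is clear in the unbounded layers. Consider a bounded layer, and assume the claim everywhere above it. To lighten the notation, suppose that this layer is $\R^n\times(-\ell_0,0)$. Choose $0<\ell\le\ell_0$ such that $\R^n\times(0,\ell)$ lies in the next layer above. We write $\mu_-,\br_-$ and $\mu_+,\br_+$ for the values of $\mu,\br$ in the lower and the upper layer. The symbols $\tmu,q,\bp$ now refer to the lower layer. All these are functions of $y$. They are locally constant on an open set $Y\subset\R^n$ of full measure, which we choose disjoint from the projection of $Z$. For $-\ell<t<0$ put
\[
u_-(y,t)=u(y,t),\qquad u_+(y,t)=u(y,-t),\qquad \vartheta=\frac{q}{\mu_-+\mu_+},\qquad \rho=(\br_+-\br_-)_d .
\]

\emph{Step 1: reflection.} Let $V\subset Y$ be a ball. The functions $u_-$, $u_+$ and $w$ are harmonic in $V\times(-\ell,0)$. By \eqref{eq:total},
\begin{equation}\label{eq:tr1}
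u_-=u_+,\qquad \mu_-\partial_tu_-+\mu_+\partial_tu_+=\rho\qquad\text{on }V\times\{0\}.
\end{equation}
For $t>0$, both $w$ and the vertical component of the vector field in \eqref{eq:w} vanish by the induction hypothesis. Hence, from below,
\begin{equation}\label{eq:tr2}
w=0,\qquad \tmu\,\partial_tw+q\,\partial_tu_-+p_d=0\qquad\text{on }V\times\{0\}.
\end{equation}
These relations hold classically. Indeed, Schwarz reflection applied to $u_--u_+$, to $\mu_-u_-+\mu_+u_+-\rho t$ and to $w$ shows that all three functions are smooth up to $V\times\{0\}$. Consider the harmonic function
\[
\Psi=\tmu w+\vartheta\mu_+(u_--u_+)+(p_d+\vartheta\rho)\,t .
\]
It vanishes on $V\times\{0\}$. There, by \eqref{eq:tr1} and \eqref{eq:tr2},
\[
\partial_t\Psi=-q\,\partial_tu_--p_d+\vartheta\big((\mu_++\mu_-)\partial_tu_--\rho\big)+p_d+\vartheta\rho=0 .
\]
So $\Psi$ has zero Cauchy data and vanishes identically. As $V$ was arbitrary,
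\begin{equation}\label{eq:refl}
\tmu w+\vartheta\mu_+(u_--u_+)+(p_d+\vartheta\rho)\,t=0\qquad\text{in }Y\times(-\ell,0).
\end{equation}

\emph{Step 2: $q$ vanishes in the layer.} Suppose not. Then the medium is not degenerate, $\mu$ has regular walls, and $D=\{y\in Y:q(y)\ne0\}$ is a nonempty bounded open set. Put
\[
U_\pm=\partial_t^2u_\pm,\qquad U=(U_-,U_+),\qquad W=\partial_t^2w .
\]
Apply Lemma \ref{lem:layer} to $u-\bh\cdot x$ with $\bg=\mu\bh+\br$, in the lower layer and in the reflected upper layer. This shows that on any interval $[t_1,t_2]\subset(-\ell,0)$ the function $U$ has the form considered in Lemma \ref{lem:trap}. In particular $U''=AU$. Next apply Lemma \ref{lem:layer} to $w$, with permeability $\tmu$ and $\bg=q\nabla u+\bp$. This shows that $W$ is a smooth function of $t$ with values in $H^1(\R^n)$.

We claim that $U(t)\in\mathcal N_D$ for every $t\in(-\ell,0)$. Differentiating \eqref{eq:refl} twice in $t$ gives the two equivalent identities
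\begin{align}
\tmu W&=-\vartheta\mu_+(U_--U_+),\label{eq:id1}\\
\tmu W+qU_-&=\vartheta(\mu_-U_-+\mu_+U_+)\label{eq:id2}
\end{align}
in $Y\times(-\ell,0)$. Now fix $t$. Since $\vartheta$ takes finitely many values, \eqref{eq:id1} shows that $|U_--U_+|\le C|W|$ on $D$ for some constant $C$, and that $W=0$ almost everywhere off $D$. Hence
\[
\chi_D(U_--U_+)=\max\big\{-C|W|,\ \min\{U_--U_+,\,C|W|\}\big\}\in H^1(\R^n).
\]
The gradient of this function equals $\nabla_y(U_--U_+)$ on $D$ and vanishes almost everywhere off $D$. This proves \eqref{eq:K1}.

To prove \eqref{eq:K2}, let $\bF=\mu_-\nabla_yU_-+\mu_+\nabla_yU_+$, so that $\dv_y\bF=-(\mu_-U_-''+\mu_+U_+'')$. Differentiating \eqref{eq:w} twice in $t$ gives
\[
\dv_y(\tmu\nabla_yW+q\nabla_yU_-)=-(\tmu W''+qU_-'')\qquad\text{in }\R^n .
\]
The coefficients in \eqref{eq:id2} are locally constant on $Y$, so we may differentiate that identity there. It follows that, almost everywhere, the vector field on the left is $\vartheta\bF$ and the function on the right is $\vartheta\dv_y\bF$. Thus
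\[
\dv_y(\vartheta\bF)=\vartheta\dv_y\bF\qquad\text{in }\R^n .
\]
Let $\Sigma$ be the union of the exceptional sets of $\mu_-$ and $\mu_+$. By Lemma \ref{lem:walls}(c), $\bF\in BV_\loc(\R^n\setminus\Sigma)$. Choose a polynomial $\beta$ that vanishes at $0$ and equals $1$ at the nonzero values of $\vartheta$, so that $\beta(\vartheta)=\chi_D$. The renormalization theorem yields $\dv_y(\chi_D\bF)=\chi_D\dv_y\bF$ in $\R^n\setminus\Sigma$. Both $\chi_D\bF$ and $\chi_D\dv_y\bF$ are square integrable, and $C_0^\infty(\R^n\setminus\Sigma)$ is dense in $H^1(\R^n)$. Therefore the identity holds in $\R^n$, and the claim is proved.

Lemma \ref{lem:trap} now gives $\partial_t^3u=0$ in $D\times(-\ell,0)$. The function $\partial_t^3u$ solves $\dv(\mu_-\nabla\,\cdot\,)=0$ in the lower layer, so it vanishes in that whole layer by Lemma \ref{lem:walls}(a). By analyticity it vanishes in the connected set $\R^d\setminus(K\cup Z)$. For large $|y|$, the function $t\mapsto u(y,t)-\bh\cdot(y,t)$ is then a polynomial with a finite limit at infinity, and by \eqref{eq:fwd} it is zero. By analyticity again, $u=\bh\cdot x$ outside $K\cup Z$. So the medium is degenerate, which is a contradiction.

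\emph{Step 3: $w$ and $p_d$ vanish in the layer.} Since $q=0$ in the layer, \eqref{eq:refl} reads $w=-t\,p_d/\tmu$. By analyticity this holds in all of $Y\times(-\ell_0,0)$. As $w(\cdot,t)\in H^1(\R^n)$ for almost every $t$, the function $p_d/\tmu$ belongs to $H^1(\R^n)$. It takes finitely many values, so its gradient vanishes almost everywhere, and hence it is zero. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We start with (ii). If $(\mu,\br)$ is degenerate, then $\psi=0$, the anomaly $\varphi$ vanishes outside $K$, and
\[
\dv\big(\mu\nabla\varphi+(\mu-1)\bh+\br\big)=0 .
\]
Proposition \ref{prop:core}, with $q=0$ and $\tmu=\mu$, shows that $\varphi=0$ and that $(\mu-1)\bh+\br$ is a circulation. Conversely, if $\psi=0$ and this field is a circulation, then $\varphi=0$ solves \eqref{eq:fwd}.

For (i), put $w=\varphi_2-\varphi_1$. It vanishes outside $K$ by Remark \ref{rem:data}, and hence belongs to $H^1(\R^d)$. Subtracting the equations \eqref{eq:fwd} gives
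\begin{equation}\label{eq:diff}
\dv\big(\mu_2\nabla w+(\mu_2-\mu_1)\nabla u_1+\br_2-\br_1\big)=0,
\end{equation}
where $u_1=u_0+\varphi_1$. If the first medium is not degenerate, Proposition \ref{prop:core} gives (i) and $w=0$. If it is degenerate, then so is the second, and both anomalies vanish everywhere by (ii).
\end{proof}

For $\mu=1$ and $u_0=0$, part (ii) says that a prism-simple magnetization is invisible outside $K$ exactly when it is a circulation. Part (i) shows that the top and the bottom of every body with a susceptibility contrast are determined by the data. This should be compared with the negative result on depth in \cite[Cor.~3.8]{bgkm}. The theorem also applies to a sample that is shielded from all external fields.

\begin{cor}\label{cor:passive}
Let $u_0=0$, and let $(\mu,\br)$ be a medium with regular walls whose anomaly does not vanish identically outside $K$. Then this exterior anomaly determines $\mu$ among all media, and it determines $\br$ up to a circulation.
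\end{cor}

This is a special case of (i). Note that $\mu$ is determined also in those parts of the sample that carry no remanence. In the opposite case of purely induced magnetization there is no exception at all.

\begin{cor}\label{cor:induced}
Let $u_0\neq0$, and let $\mu_1$ have regular walls. If the media $(\mu_1,0)$ and $(\mu_2,0)$ have the same anomaly on a nonempty open subset of $\R^d\setminus K$, then $\mu_1=\mu_2$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} we may assume that both media are degenerate. Then $\psi=0$, so $\bh\ne0$, and $\bh\cdot\nabla\mu_j=0$ for $j=1,2$. Since $\mu_j-1$ has compact support, it vanishes.
\end{proof}

The same equation governs electrical resistivity surveys. There the ground $\{t<0\}$ has conductivity $\sigma$, and no current crosses the surface except at the electrodes.

\begin{cor}\label{cor:dc}
Let $\sigma_1,\sigma_2$ be conductivities on $\{t<0\}$ whose even extensions $\mu_1,\mu_2$ are permeabilities equal to $1$ outside $K$, and let $\mu_1$ have regular walls. Let a unit current enter and leave the ground at two distinct surface points $z_1,z_2\notin K$. If the resulting potentials agree on a nonempty open piece of the surface outside $K\cup\{z_1,z_2\}$, then $\sigma_1=\sigma_2$.
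\end{cor}

\begin{proof}
The even extensions of the potentials, normalized to vanish at infinity, are the total potentials of the media $(\mu_j,0)$ for $u_0=2N(\cdot-z_1)-2N(\cdot-z_2)$. Their difference is even in $t$, so it has zero Cauchy data on the given piece of the surface. It therefore vanishes in a neighborhood of that piece, and Corollary \ref{cor:induced} applies.
\end{proof}

The proof of Proposition \ref{prop:core} used that waves can escape to infinity within each layer without meeting a source. If the sources surround the sample, then the conclusion can fail.

\begin{expl}\label{ex:cube}
Let $Q=(-2,2)^d$ and $Q_0=(-1,1)^d$. Let $\mu=\beta$ in $Q_0$, $\mu=\alpha$ in $Q\setminus Q_0$, and $\mu=1$ elsewhere. Fix $\alpha>1$ with $\alpha|Q\setminus Q_0|<|Q|$. For $f\in H^{1/2}(\partial Q)$, let $v_f$ be its harmonic extension to $Q$, and let $u_f$ be its extension with $\dv(\mu\nabla u_f)=0$. Give $H^{1/2}(\partial Q)/\R$ the scalar product $(f,g)=\int_Q\nabla v_f\cdot\nabla v_g$, and define a self-adjoint operator $T_\beta$ by
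\[
(T_\beta f,g)=\int_Q\mu\nabla u_f\cdot\nabla v_g=\alpha(f,g)+(\beta-\alpha)\int_{Q_0}\nabla u_f\cdot\nabla v_g .
\]
The map $g\mapsto\nabla v_g|_{Q_0}$ is compact, so $T_\beta-\alpha I$ is compact. The bottom of the spectrum of $T_\beta$ is continuous in $\beta>0$, and equals $\alpha>1$ when $\beta=\alpha$. For small $\beta$ it is less than $1$, since for $f=x_1$ the Dirichlet principle gives
\[
(T_\beta f,f)\le\alpha|Q\setminus Q_0|+\beta|Q_0|<|Q|=(f,f).
\]
Hence there are $\beta>0$ and a nonconstant $f$ with $T_\beta f=f$.

For this $f$, the function $u_f-v_f$ has zero Dirichlet data on $\partial Q$, and $\alpha u_f-v_f$ has zero Neumann data. Both are harmonic in $Q\setminus\overline{Q_0}$. By odd and even reflection in the faces, they extend harmonically to a neighborhood of $\partial Q$. So does $v_f$, which is a linear combination of the two. Multiplying $v_f$ by a cut-off function, we obtain an ambient potential $u_0$ that is nonconstant and harmonic near $\overline Q$, and whose smooth sources surround the cube. Then $\varphi=(u_f-v_f)\chi_Q$ solves \eqref{eq:fwd} with $\br=0$. The coated cube is thus invisible in this field. In particular, any theorem on one boundary measurement that covers all box-simple conductivities has to restrict the input.
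\end{expl}

\section{Box-simple media}\label{sec:box}

We call a medium \emph{box-simple} if $\mu-1$ and $\br$ are box-simple. Such media have regular walls, and they include all voxel models.

\subsection{Uniqueness for box-simple media}

\begin{thm}\label{thm:box}
Let $(\mu_1,\br_1)$ and $(\mu_2,\br_2)$ be box-simple media whose anomalies, for the same ambient potential, agree on a nonempty open subset of $\R^d\setminus K$. Then their total magnetizations coincide. Moreover,
\[
\mu_1=\mu_2\qquad\text{and}\qquad\br_1=\br_2,
\]
unless $\psi=0$ and $\br_j=-(\mu_j-1)\bh$ for $j=1,2$. In that case both total magnetizations are zero.
\end{thm}

\begin{proof}
A box-simple circulation $\bp$ is zero. Indeed, $\partial_ip_i$ is a measure carried by finitely many hyperplanes orthogonal to the $i$-th axis. These $d$ measures are mutually singular and their sum is zero, so each of them is zero. Since $p_i$ has compact support, it vanishes. The assertions now follow from Theorem \ref{thm:main} and \eqref{eq:P}.
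\end{proof}

The boxes of the two media may be unrelated, and no bound on their number is needed. For $\mu_1=\mu_2=1$ and $u_0=0$ we recover the uniqueness result \cite[Thm.~4.3 and Cor.~4.5]{bgkm}.

\subsection{Stability estimate for box-simple media}

Fix disjoint axis-parallel boxes $Q_1,\dots,Q_J\subset K$, for instance the cells of a lattice. Consider media that are constant on each $Q_j$ and equal to $(1,0)$ elsewhere. They are described by a vector $\lambda\in\R^L$, where $L=(d+1)J$. Let $\mathcal P\subset\R^L$ be the set of parameters of nondegenerate media. By Theorem \ref{thm:box}, $\mathcal P$ is open, and it omits only those media for which $\psi=0$ and $\br=-(\mu-1)\bh$. We write $\varphi_\lambda$ and $u_\lambda$ for the anomaly and the total potential. Let $\Gamma$ be a nonempty open piece of a horizontal plane lying above $K$.

\begin{prop}\label{prop:stab}
Let $M=2L+1$. Almost every choice of sensors $(x_1,\dots,x_M)\in\Gamma^M$ has the following property. For each compact set $\mathcal C\subset\mathcal P$ there is a constant $C$ such that
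\[
|\lambda-\lambda'|\le C\max_{1\le k\le M}\big|\partial_t\varphi_\lambda(x_k)-\partial_t\varphi_{\lambda'}(x_k)\big|\qquad(\lambda,\lambda'\in\mathcal C).
\]
In particular, these $M$ values determine $\lambda$ within $\mathcal P$.
\end{prop}

The number $2L+1$ comes from a dimension count that is familiar from \cite{sontag,apss}. What makes it applicable here is Proposition \ref{prop:core}.

\begin{proof}
Let $\mathcal M$ be the $2L$-dimensional manifold of triples $\zeta=(\lambda,\xi,\varepsilon)$, where $\lambda\in\mathcal P$, $\xi$ is a unit vector in $\R^L$, $\varepsilon\in\R$, and $\lambda+\varepsilon\xi\in\mathcal P$. Identify $\xi$ with a pair $(q,\bp)$ of box-simple functions, and let $\tmu$ be the permeability of the medium $\lambda+\varepsilon\xi$. Let $w_\zeta$ be the solution of
\[
\dv(\tmu\nabla w_\zeta+q\nabla u_\lambda+\bp)=0
\]
that has a square integrable gradient and tends to zero at infinity. By \eqref{eq:diff},
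\begin{equation}\label{eq:secant}
\varphi_{\lambda+\varepsilon\xi}-\varphi_\lambda=\varepsilon w_\zeta .
\end{equation}
The field $\nabla w_\zeta\in L^2$ depends smoothly on $\zeta$, and $w_\zeta=P\big((\tmu-1)\nabla w_\zeta+q\nabla u_\lambda+\bp\big)$. Hence $f(\zeta,x)=\partial_tw_\zeta(x)$ is smooth on $\mathcal M\times\Gamma$ and real analytic in $x$.

For no $\zeta$ does $f(\zeta,\cdot)$ vanish on a nonempty open subset of $\Gamma$. Otherwise $w_\zeta$ would vanish outside $K$, by the argument of Remark \ref{rem:data}. Proposition \ref{prop:core} would then give $q=0$ and make $\bp$ a box-simple circulation, so that $\xi=0$. Consequently, at every zero of $f$ there is a multi-index $\gamma$ in the variables of $\Gamma$ such that $\partial_x^\gamma f=0$ and $\nabla_x\partial_x^\gamma f\ne0$.

It follows that the set of all $(\zeta,x_1,\dots,x_M)$ with $f(\zeta,x_k)=0$ for every $k$ is covered by the countably many sets
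\[
\big\{\partial_x^{\gamma_k}f(\zeta,x_k)=0\ \text{ and }\ \nabla_x\partial_x^{\gamma_k}f(\zeta,x_k)\ne0\ \text{ for }k=1,\dots,M\big\}.
\]
Each of these is a submanifold of dimension $2L+Mn-M=Mn-1$, so its projection to $\Gamma^M$ is a null set. For sensors outside these null sets, the continuous function $\max_k|f(\zeta,x_k)|$ is positive on $\mathcal M$. It has a positive minimum on the compact set where $\lambda$ and $\lambda+\varepsilon\xi$ both lie in $\mathcal C$. The estimate now follows from \eqref{eq:secant}.
\end{proof}

\section{Conclusion}

For bodies made of uniform vertical prisms with regular walls, we have described all the non-uniqueness in the nonlinear magnetostatic inverse problem. If the exterior field is not exactly uniform, then it determines the susceptibility, together with the unknown geometry of its level sets, and it determines the remanence up to horizontal circulations (Theorem \ref{thm:main}). For bodies made of boxes no ambiguity remains (Theorem \ref{thm:box}). Within these classes, the impossibility of separating induced from remanent magnetization is therefore a consequence of neglecting self-demagnetization.

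The results concern identifiability, and do not say that the separation is easy in practice. The constant in Proposition \ref{prop:stab} comes from a compactness argument, and it is not uniform near degenerate media. We have not estimated its growth under refinement of the lattice. The proof also relies on flat, horizontally unbounded layers and on isotropic materials. Whether a similar theorem holds for spherical layers, as used in global models of the lithosphere, or for anisotropic susceptibilities, remains open.

\end{document}
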